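# Tree Codegrees and the Petersen Graph in Sparse Pseudorandom Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which fixed graphs must appear in an $(n,d,\lambda)$-graph of density $p=d/n$. We prove that every graph of maximum degree $\Delta\ge3$ and girth at least five appears, with at least $1-o(1)$ times its expected frequency, when $\lambda=o(p^{(2\Delta+1)/4}n)$. The exponent decreases to $\Delta/2$ as the girth grows. In particular, optimally pseudorandom graphs of density $Cn^{-2/5}$ contain the Petersen graph. This disproves the conjecture of Liu, Mubayi and Munhá Correia that their density $n^{-1/3}$ is best possible. We also construct an obstruction at density $n^{-1/2}$. It shows that the Petersen graph is not countable in $C_4$-free graphs, answering a question of Conlon, Fox, Sudakov and Zhao.

## 1 Introduction

A basic problem about pseudorandom graphs is to decide how large a spectral gap forces a copy of a given graph $H$; see Krivelevich and Sudakov (2006) and Conlon (2026). An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose eigenvalues, apart from the largest, have absolute value at most $\lambda$. A family of such graphs is *optimally pseudorandom* if $\lambda=O(\sqrt d)$. With $p=d/n$, the condition $\lambda=o(p^2n)$ forces a triangle, and Alon (1994) showed that this is best possible. For optimally pseudorandom graphs the corresponding density is $n^{-1/3}$. Odd cycles are equally well understood (Alon and Kahale, 1998; Berger, Lee and Schacht, 2019).

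Much less is known for graphs of minimum degree three or more. For a triangle-free $\Delta$-regular graph $H$, Kohayakawa, Rödl, Schacht, Sissokho and Skokan (2007) obtained the sufficient condition $\lambda=o(p^{\Delta+1/2}n)$. Conlon, Fox and Zhao (2014) proved general counting lemmas governed by a refinement of degeneracy, and Allen, Böttcher, Skokan and Stein (2020) sharpened some of them. These results also apply to dense subgraphs of the host graph.

The closest earlier work is that of Liu, Mubayi and Munhá Correia (2024), who took the Petersen graph as a test case. The method of Conlon, Fox and Zhao finds it in optimally pseudorandom graphs above density $n^{-1/4}$. Liu, Mubayi and Munhá Correia lowered this to $n^{-1/3}$ and conjectured that the exponent $1/3$ is tight.

In this paper, we disprove that conjecture. Our main result (Theorem 1.1) is a one-sided counting lemma for all bounded-degree graphs of girth at least five. For cubic graphs it requires only $\lambda=o(p^{7/4}n)$, which corresponds to density $n^{-2/5}$.

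The approach comes from Daniel and Mukherjee (2026). In their study of sampled networks, they replace jumbledness by bounds on normalized codegrees. They control subgraph counts by summing out vertices along degeneracy orderings that end at a prescribed set, and they study codegrees through their moments. A bounded-codegree hypothesis was used earlier for embedding by Kohayakawa, Rödl and Sissokho (2004). In our range, codegrees need not be bounded, and a typical $\Delta$-tuple may have no common neighbor. We therefore replace the common neighbor by a small tree, and impose the resulting codegree bounds only on the tuples being counted. In random graphs, such rooted counts go back to Spencer (1990).

A parallel line of research concerns counting in $C_4$-free graphs with about $n^{3/2}$ edges. Conlon, Fox, Sudakov and Zhao (2021, 2022) proved counting lemmas there for $C_5$ and for a larger family. They singled out the Petersen graph and the dodecahedral graph as open cases. Corollary 1.5 settles the Petersen case in the negative.

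### 1.1 Asymptotic notation

We write $X\lesssim Y$, or $X=O(Y)$, if $|X|\le CY$ with $C$ depending only on $H$ and on the parameters $\Delta,k$ below. We set $(n)_h=n(n-1)\cdots(n-h+1)$.

### 1.2 Setup

Let $\Gamma$ be an $(n,d,\lambda)$-graph on $V$, with $d\ge1$, and put
$$
p:=d/n,\qquad \kappa:=\lambda/d,\qquad A(x,y):=p^{-1}\mathbf 1\{xy\in E(\Gamma)\}.
$$
Expectations and $L^2$ norms refer to independent uniform vertices of $\Gamma$.

Fix sets $V_u\subseteq V$ for $u\in V(H)$, and let $w_u:=\mathbf 1_{V_u}$. For $U\subseteq V(H)$, define
$$
A_U(x):=\prod_{u\in U}w_u(x_u)\prod_{uv\in E(H[U])}A(x_u,x_v),
\qquad
\alpha_U:=\prod_{u\in U}\frac{|V_u|}{n}.
$$
Thus $t(H):=\mathbb E A_{V(H)}$ is the number of homomorphisms $H\to\Gamma$ sending each $u$ into $V_u$, divided by $n^{|V(H)|}p^{|E(H)|}$. We denote the Petersen graph by $\mathsf P$.

### 1.3 Assumptions

**(A1)** $\Delta\ge3$ and $k\ge2$ are integers, and $H$ has maximum degree at most $\Delta$.

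**(A2)** Either $H$ has girth at least $2k+3$, or $k=2$ and $H$ has girth at least five.

Throughout, we set
$$
\rho:=\Delta-1+\frac1k,\qquad
\theta:=\frac{\kappa^2}{p^{\rho-1}}=\left(\frac{\lambda}{p^{\Delta/2+1/(2k)}\,n}\right)^2. \tag{1.1}
$$

### 1.4 Embedding results

**Theorem 1.1.** *Suppose that (A1) and (A2) hold. There is $C=C(H,\Delta,k)$ such that, for every $(n,d,\lambda)$-graph and all sets $(V_u)$,*
$$
t(H)\ge\alpha_{V(H)}-C\theta^{1/4}.
$$

**Corollary 1.2.** *Suppose that (A1) and (A2) hold. For every $\varepsilon>0$ there is $c>0$ such that every $(n,d,\lambda)$-graph with*
$$
\lambda\le c\,p^{\Delta/2+1/(2k)}\,n
$$
*contains at least $(1-\varepsilon)n^{|V(H)|}p^{|E(H)|}$ labeled copies of $H$.*

If $\lambda\le K\sqrt d$, then $\theta\le K^2/(np^\rho)$. Taking $\Delta=3$ and $k=2$, so that $\rho=5/2$, gives the following.

**Corollary 1.3.** *For every $K$ there is $C$ such that every $(n,d,\lambda)$-graph with $\lambda\le K\sqrt d$ and $d\ge Cn^{3/5}$ contains the Petersen graph. The same holds for every fixed graph of maximum degree three and girth at least five.*

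Hence Petersen-free optimally pseudorandom graphs have density $O(n^{-2/5})$, and the conjectured exponent $1/3$ is not tight.

### 1.5 Examples

**Example 1 (The Petersen graph).** View $\mathsf P$ as the disjointness graph on the pairs from $\{1,\dots,5\}$. The four pairs containing $1$ form an independent set $I$, and the other six vertices span three disjoint edges. For each of these edges, one endpoint is adjacent to two vertices of $I$ and the other endpoint to the remaining two.

Once $I$ is placed, the three edges can therefore be embedded separately. Each requires an edge of $\Gamma$ between two common neighborhoods of typical size $p^2n$. The expander mixing lemma guarantees such an edge when $\kappa\ll p^2$. Proposition 2.3 below shows that $\kappa\ll p^{3/4}$ suffices for almost every placement of $I$. This already proves Theorem 1.1 for $\mathsf P$.

**Example 2 (Large girth).** A cubic graph of girth at least $2k+3$ appears in every optimally pseudorandom graph with $d\ge Cn^{(k+1)/(2k+1)}$. This exponent tends to $1/2$ as $k\to\infty$.

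### 1.6 Sharpness of the spectral condition

We give two obstructions for the Petersen graph. The first shows that the exponent $7/4$ in Theorem 1.1 cannot be lowered below $3/2$.

**Proposition 1.4.** *Let $q\ge16$ be a power of two and let $n=q^2$. There is an $(n,q,4\sqrt q)$-graph $\Gamma$ with disjoint vertex sets $(V_u)_{u\in V(\mathsf P)}$, each of size $n/16$, for which $t(\mathsf P)=0$. Moreover, the edges of $\Gamma$ joining $V_u$ to $V_v$, over all $uv\in E(\mathsf P)$, form a $C_4$-free graph.*

Following Conlon, Fox, Sudakov and Zhao (2022), call $H$ *countable* if for every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $G$ be a $C_4$-free graph on $n$ vertices, and let $R$ be a graph on the same vertices with edge weights in $[0,1]$ such that
$$
\left|n^{-3/2}e_G(X,Y)-n^{-2}e_R(X,Y)\right|\le\delta\qquad\text{for all }X,Y. \tag{1.2}
$$
Then, for all vertex sets $(V_u)$, the counts of homomorphisms sending each $u$ into $V_u$ satisfy
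$$
\frac{\hom(H,G)}{n^{|V(H)|-|E(H)|/2}}\ge\frac{\hom(H,R)}{n^{|V(H)|}}-\varepsilon .
$$

**Corollary 1.5.** *The Petersen graph is not countable.*

The second obstruction shows that no asymptotic formula for the number of copies can hold with an exponent below $7/4$. It concerns an excess of copies, so it does not show that our lower bound is sharp.

**Proposition 1.6.** *For every $L$ there are $K$ and arbitrarily large $(n,d,\lambda)$-graphs with $\lambda\le Kp^{7/4}n$ that contain more than $Ln^{10}p^{15}$ labeled copies of $\mathsf P$.*

### 1.7 Overview of the proofs

A normalized codegree counts the ways to attach one vertex to given roots. Section 2 treats the ways to attach a tree. We track two features of a covariance kernel, its diagonal and its operator norm. This pair of bounds is stable under the operations that build a tree, and it yields a variance of order $\theta$.

In Section 3, we call a partial embedding *good* if all relevant tree codegrees of its vertices are typical. Good embeddings behave as though $\Gamma$ had bounded codegrees, so their marginals can be bounded along a degeneracy ordering. Where no vertex of degree below $\Delta$ is available, we remove a tree on $k$ vertices instead (Lemma 3.1).

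The main step is to show that adding a vertex rarely destroys goodness (Lemma 3.2). We use Lemma 3.1 to discard everything except a small subgraph around the offending roots. The girth assumption makes this subgraph simple enough for the variance bound to apply.

Proposition 1.4 rests on a closure theorem of projective geometry. In a polarity graph, fourteen edges of a Petersen graph force the fifteenth. We replace that last edge relation by a disjoint one.

### 1.8 Discussion and future directions

**The exact exponent.** We do not determine the largest density of a Petersen-free optimally pseudorandom graph. For embeddings into prescribed linear-sized sets, our results place the threshold between $n^{-1/2}$ and $n^{-2/5}$. The rooted count in Example 1 cannot go further. In any $d$-regular graph, the average number of extensions to one edge is $n^2p^5$, so most placements of $I$ have none when $p\ll n^{-2/5}$.

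**Two-sided counting.** It remains to decide whether $\lambda=o(p^{7/4}n)$ also gives the matching upper bound on the number of Petersen graphs. By Proposition 1.6, this would be best possible.

**The dodecahedral graph.** Corollary 1.3 applies to it, but we do not know whether it is countable.

## 2 Codegrees and rooted tree counts

This section proves the variance bound for tree codegrees.

### 2.1 Kernel estimates

A kernel $M$ acts on $L^2(V)$ by $(M\varphi)(x)=\mathbb E_yM(x,y)\varphi(y)$, and $\|M\|$ denotes its operator norm. Let $f:=A-1$. Since $\Gamma$ is an $(n,d,\lambda)$-graph, for every $x$ we have
$$
\mathbb E_yf(x,y)=0,\qquad \mathbb E_y|f(x,y)|\le2,\qquad \mathbb E_yf(x,y)^2\le p^{-1},\qquad \|f\|\le\kappa. \tag{2.1}
$$
The normalized codegree of a pair is
$$
\mathbb E_zA(x,z)A(y,z)=1+\psi(x,y),
$$
where $\psi$ is the square of the operator $f$. Applying $f$ to the function $f(x,\cdot)$ and using (2.1) gives
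$$
\mathbb E_y\psi(x,y)=0,\qquad \mathbb E_y\psi(x,y)^2\le\kappa^2/p. \tag{2.2}
$$

**Definition 2.1.** A random function $\varphi:V\to\mathbb R$ is *$L$-controlled* if the positive semidefinite kernel $M(x,y):=\mathbb E[\varphi(x)\varphi(y)]$ satisfies
$$
\max_xM(x,x)\le L,\qquad \|M\|\le L\kappa^2p.
$$

**Lemma 2.2.** *The following hold.*

1. *If $z$ is uniform on $V$, then $f(\cdot,z)$ is $p^{-1}$-controlled.*
2. *If $\varphi$ is $L$-controlled and $w$ is deterministic with $|w|\le C$, then $w\varphi$ is $C^2L$-controlled.*
3. *If $\varphi$ is $L$-controlled, then the image of $\varphi$ under the operator $f$ is $\kappa^2L$-controlled.*
4. *If $\varphi$ and $\varphi'$ are independent, and are $L$- and $L'$-controlled respectively, then their pointwise product is $LL'$-controlled.*

*Proof.* In (1) the kernel is $\psi$. Its diagonal is at most $p^{-1}$ and its norm is at most $\kappa^2$. In (2) the kernel is $w(x)M(x,y)w(y)$, and both bounds grow by a factor of at most $C^2$.

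In (3) the kernel is the operator product $fMf$, whose norm is at most $\kappa^2\|M\|$. Its diagonal entry at $x$ is
$$
\langle f(x,\cdot),Mf(x,\cdot)\rangle\le\|M\|/p\le\kappa^2L.
$$

In (4) the kernel is the entrywise product of $M$ and $M'$, so its diagonal is at most $LL'$. Since $M$ is positive semidefinite,
$$
\mathbb E_yM(x,y)^2\le\|M\|\,M(x,x)\le L^2\kappa^2p,
$$
and likewise for $M'$. Cauchy–Schwarz gives $\mathbb E_y|M(x,y)M'(x,y)|\le LL'\kappa^2p$ for every $x$. The norm bound follows from the Schur test. ∎

### 2.2 Blocks and their codegrees

For $B\subseteq V(H)$, let $N(B)$ be the set of vertices outside $B$ with a neighbor in $B$. A *block* is a pair $(B,T)$ such that:

- $H[B]$ is connected, $1\le|B|\le k$, and $T\subseteq N(B)$;
- either $|B|=k$, or some vertex of $B$ has fewer than $\Delta$ neighbors in $B\cup T$.

We call $T$ the set of *roots*. Under (A2) the girth is at least $k+3$. Hence $H[B\cup T]$ is a tree, $T$ is independent, and each root has exactly one neighbor in $B$.

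Suppose that a subtree of $H[B]$ has $b$ vertices and sends $s$ edges to $T$. Then
$$
b-1+s\le\rho b. \tag{2.3}
$$
Indeed, $2(b-1)+s\le\Delta b$, which gives (2.3) when $b=k$. If $b<k$, this inequality is strict, because the subtree either has an edge to the rest of $B$ or equals $B$ and contains a vertex of smaller degree. In that case $b-1+s\le(\Delta-1)b$.

Define the *tree codegree* of the block by
$$
g_{B,T}(x_T):=\mathbb E_{x_B}\Bigl[\,\prod_{u\in B}w_u(x_u)\prod_{uv\in E(H[B\cup T])}A(x_u,x_v)\Bigr].
$$
When $B$ is a single vertex and $w_u\equiv1$, this is the usual normalized codegree of $x_T$.

**Proposition 2.3.** *Suppose that (A1) and (A2) hold and that $\theta\le1$. Then every block satisfies*
$$
\|g_{B,T}-\alpha_B\|_2^2\lesssim\theta.
$$

*Proof.* Write $A=1+f$ on every edge and expand. This gives one term for each set $F$ of edges of $H[B\cup T]$, namely those on which $f$ is chosen. The term with $F=\emptyset$ is $\alpha_B$.

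Fix $F\ne\emptyset$. The edges of $F$ inside $B$ split $B$ into subtrees $Q$, and the term factorizes as $\prod_Q\gamma_Q$. Here $\gamma_Q$ depends only on the roots joined to $Q$ by edges of $F$. Each root has one neighbor in $B$, so the factors are independent. If no edge of $F$ meets $Q$, then $0\le\gamma_Q\le1$. It therefore suffices to prove that $\mathbb E\gamma_Q^2\lesssim\theta$ for every other $Q$.

*Subtrees without roots.* Suppose that $F$ joins $Q$ to no root, so that $Q$ has an edge. Integrate out all vertices except the two ends of that edge. By (2.1), we obtain $\gamma_Q=\langle w,fw'\rangle$ with $|w|,|w'|\lesssim1$. Hence $\gamma_Q^2\lesssim\kappa^2\le\theta$.

*Subtrees with roots.* Suppose that $F$ joins $Q$ to $s\ge1$ roots. Let $Q'$ be the smallest subtree of $Q$ containing the neighbors of these roots, and let $b:=|Q'|$. Integrating out $Q\setminus Q'$ replaces the weights on $Q'$ by deterministic weights $\widetilde w_u$ with $|\widetilde w_u|\lesssim1$.

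Orient $Q'$ away from any one of its vertices, $u_0$, and define recursively
$$
\varphi_u(x):=\widetilde w_u(x)\prod_{t\in T:\ ut\in F}f(x,x_t)\prod_{u'\text{ child of }u}(f\varphi_{u'})(x).
$$
By minimality of $Q'$, every childless vertex is joined to a root, so each $\varphi_u$ has at least one random factor. Its random factors depend on disjoint sets of roots and are therefore independent.

We now apply Lemma 2.2. Each root contributes $p^{-1}$ and each edge of $Q'$ contributes $\kappa^2$. Thus $\varphi_{u_0}$ is $L$-controlled with $L\lesssim\kappa^{2(b-1)}p^{-s}$. Since $\gamma_Q=\mathbb E_x\varphi_{u_0}(x)$, the kernel $M$ of $\varphi_{u_0}$ satisfies
$$
\mathbb E\gamma_Q^2=\langle1,M1\rangle\lesssim\kappa^{2b}p^{1-s}\le\kappa^{2b}p^{-(\rho-1)b}=\theta^b\le\theta,
$$
where we used (2.3). ∎

## 3 Embedding along degeneracy orderings

This section proves Theorem 1.1 and Corollary 1.2. Assume (A1) and (A2). By enlarging $C$ in Theorem 1.1, we may suppose that $\theta$ is smaller than any fixed constant.

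### 3.1 The good event

Set $\tau:=\theta^{1/4}$. Call $x_T$ *typical for $(B,T)$* if
$$
|g_{B,T}(x_T)-\alpha_B|\le\tau.
$$
Proposition 2.3 and Chebyshev's inequality give
$$
\|g_{B,T}-\alpha_B\|_2\lesssim\tau^2,\qquad \mathbb P(x_T\text{ is not typical for }(B,T))\lesssim\tau^2. \tag{3.1}
$$
In particular, the empty tuple is typical for every block without roots.

For $U\subseteq V(H)$, let $\mathcal G_U$ be the set of $x\in V^U$ such that $x_T$ is typical for every block $(B,T)$ with $T\subseteq U$. We do not require $B$ to lie in $U$ or to avoid it. Restrictions of good tuples are good. Define
$$
\mu_U:=A_U\mathbf 1_{\mathcal G_U},\qquad\text{so that }\mu_\emptyset=1.
$$

### 3.2 Bounds for marginals

Let $W\subseteq U$. A component of $H[U\setminus W]$ is *trapped* if it has fewer than $k$ vertices and all of them have degree $\Delta$ in $H[U]$. We call $W$ *closed in $U$* if there is no trapped component.

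**Lemma 3.1.** *If $W$ is closed in $U$, then $\mathbb E_{x_{U\setminus W}}\mu_U\le2^{|U\setminus W|}\mu_W$ pointwise.*

*Proof.* We use induction on $|U\setminus W|$. Choose a component $Z$ of $H[U\setminus W]$. If some $u\in Z$ has degree less than $\Delta$ in $H[U]$, put $B:=\{u\}$. Otherwise $|Z|\ge k$, and we let $B$ be a connected subset of $Z$ of size $k$.

In both cases $(B,T)$ is a block for $T:=N(B)\cap U$. On $\mathcal G_{U\setminus B}$ the tuple $x_T$ is typical for this block. Therefore
$$
\mathbb E_{x_B}\mu_U\le\mu_{U\setminus B}\,g_{B,T}\le2\mu_{U\setminus B}.
$$
Each component of $H[Z\setminus B]$ contains a neighbor of $B$, and that neighbor has degree less than $\Delta$ in $H[U\setminus B]$. The other components and their degrees are unchanged. Thus $W$ is closed in $U\setminus B$, and the induction hypothesis applies. ∎

Every component of $H$ with all degrees equal to $\Delta$ contains a cycle, and so has more than $k$ vertices. Hence $\emptyset$ is closed in every $U$, and Lemma 3.1 gives
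$$
\mathbb E\mu_U\lesssim1. \tag{3.2}
$$

### 3.3 Adding one vertex

**Lemma 3.2.** *If $v\in U$ has fewer than $\Delta$ neighbors in $U$, then*
$$
\mathbb E\mu_U\ge\alpha_{\{v\}}\,\mathbb E\mu_{U\setminus\{v\}}-O(\tau).
$$

*Proof.* Put $U':=U\setminus\{v\}$ and $S:=N(v)\cap U$, and define
$$
\nu:=\mu_{U'}\,w_v(x_v)\prod_{s\in S}A(x_v,x_s).
$$
The pair $(\{v\},S)$ is a block, and $x_S$ is typical for it on $\mathcal G_{U'}$. By (3.2),
$$
\mathbb E\nu\ge\alpha_{\{v\}}\mathbb E\mu_{U'}-O(\tau).
$$
The function $\mu_U$ is obtained from $\nu$ by imposing typicality for the blocks $(B,T)$ with $v\in T\subseteq U$. Fix such a block, and let $\mathcal B$ be the event that $x_T$ is not typical for it. There are boundedly many blocks, so it suffices to prove
$$
\mathbb E[\nu\mathbf 1_{\mathcal B}]\lesssim\tau^2. \tag{3.3}
$$

*Reduction to a small subgraph.* Let $u$ be the unique neighbor of $v$ in $B$. Then $S\cap B\subseteq\{u\}$, with $u\in S$ whenever $u\in U$. Also $S\cap T=\emptyset$, because $T$ is independent.

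Set $W_0:=S\cup(T\setminus\{v\})$. Let $Y$ be the union of the trapped components of $H[U'\setminus W_0]$, with degrees taken in $H[U']$. Then $W:=W_0\cup Y$ is closed in $U'$. By Lemma 3.1, and since $W\cup\{v\}=T\cup S\cup Y$,
$$
\mathbb E[\nu\mathbf 1_{\mathcal B}]\lesssim\mathbb E[A_{T\cup S\cup Y}\mathbf 1_{\mathcal B}]\le\mathbb E[\Phi(x_T)\mathbf 1_{\mathcal B}],
\qquad\text{where }\ \Phi:=\mathbb E_{x_{S\cup Y}}A_{T\cup S\cup Y}.
$$
As $T$ is independent, $\Phi$ is at most a product with one factor for each component of $H[S\cup Y]$. The factor of a component $D$ is the weighted count of extensions of $x_T$ to $D$. It equals $g_{D,N(D)\cap T}$ whenever this pair is a block.

**Claim.** There are nonnegative functions $e_1,e_2$ of $x_T$ with
$$
\Phi\le(1+e_1)(1+e_2),\qquad \|e_1\|_2,\|e_2\|_2\lesssim\tau^2. \tag{3.4}
$$

The Claim implies (3.3). Indeed, (3.1) and Cauchy–Schwarz give
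$$
\mathbb E[\Phi\mathbf 1_{\mathcal B}]\le\mathbb P(\mathcal B)+\|e_1\|_2+\|e_2\|_2+\|e_1\|_2\|e_2\|_2\lesssim\tau^2.
$$
To prove the Claim, note that by (3.1) every tree codegree is at most $1+e$ for some $e\ge0$ with $\|e\|_2\lesssim\tau^2$. We distinguish three cases.

*Case 1: the girth is at least $2k+3$.* The tree $H[B\cup T]$, together with the edges from $v$ to $S$, is a tree $J$ of diameter at most $k+2$. By the girth assumption, $J$ is induced in $H$.

We first show that $Y\subseteq B$. Otherwise, let $Z$ be a trapped component not contained in $B$, and let $Z'$ be a component of $H[Z\setminus B]$. Then $Z'$ is disjoint from $J$, and it spans a tree on at most $k-1$ vertices, all of degree $\Delta$ in $H$. So at least two edges leave $Z'$, and they end in $B\cup W_0\subseteq V(J)$. This creates a cycle of length at most
$$
(k-2)+2+(k+2)=2k+2,
$$
a contradiction.

A trapped component $Z$ does not contain $u$, so it is a proper subset of $B$. It therefore has a neighbor in $B\setminus Z$. This neighbor lies in $B\cap W_0\subseteq\{u\}$.

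Consequently, the components of $H[S\cup Y]$ are the singletons $\{s\}$ with $s\in S\setminus\{u\}$ and, if $u\in S$, the set $D:=\{u\}\cup Y\subseteq B$. The only neighbor in $T$ of such a singleton is $v$, so its factor is at most $1$.

The pair $(D,N(D)\cap T)$ is a block. Either it equals $(B,T)$, or some vertex of $D$ has a neighbor in $B\setminus D$ and hence fewer than $\Delta$ neighbors in $D\cup T$. Thus $\Phi$ is at most $1$ or at most a single tree codegree, and (3.4) follows.

*Preliminaries for $k=2$ and girth at least five.* Now $Y$ consists of the vertices of $U'\setminus W_0$ with $\Delta$ neighbors in $W_0$. Both $S$ and $Y$ are independent sets.

Two distinct vertices of $H$ have at most one common neighbor. Hence a vertex outside $B$ has at most $|B|\le2$ neighbors in $T$. A vertex of $B$ has at most $\Delta-1$ neighbors in $T$, by the definition of a block. So
$$
\text{no vertex of }H\text{ has }\Delta\text{ neighbors in }T. \tag{3.5}
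$$
A vertex $y\in Y$ has at most one neighbor in $S=N(v)\cap U$. By (3.5), it has exactly one neighbor in $S$ and $\Delta-1$ neighbors in $T\setminus\{v\}$.

*Case 2: $k=2$ and $\Delta=3$.* Here $|T\setminus\{v\}|\le3$. Any two vertices of $Y$ therefore have a common neighbor in $T$, and cannot have another in $S$.

It follows that each component of $H[S\cup Y]$ is a single vertex $\{s\}$ or an edge $\{s,y\}$, with $s\in S$. By (3.5), each forms a block with its neighbors in $T$. Since $|S|\le2$, the function $\Phi$ is at most a product of two tree codegrees. This gives (3.4).

*Case 3: $k=2$ and $\Delta\ge4$.* A vertex $y\in Y$ has at least three neighbors in $T$, so $y\in B$. As $y\ne u$, we have $B=\{u,y\}$. Then $u\in W_0$, and $u$ is the unique neighbor of $y$ in $S$.

Thus the components of $H[S\cup Y]$ are the singletons $\{s\}$ with $s\in S\setminus\{u\}$ and, if $u\in S$, the set $\{u\}\cup Y$. By (3.5), the last of these forms a block with its neighbors in $T$. Its factor is therefore at most $1+e_1$, with $e_1$ as required.

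Each $s\in S\setminus\{u\}$ lies outside $B$. Its neighbors in $T$ are $v$ and at most one further vertex $t_s$. The vertices $t_s$ are distinct, since $H$ has no four-cycle. So the product of the singleton factors is at most
$$
\Psi:=\prod_{s}\bigl(1+\psi(x_v,x_{t_s})\bigr),
$$
where $s$ ranges over the vertices for which $t_s$ exists.

Given $x_v$, these factors are independent. By (2.2), we have $\mathbb E\Psi=1$ and $\mathbb E\Psi^2\le(1+\kappa^2/p)^\Delta$. Since $\rho\ge2$, we have $\kappa^2/p\le\theta$. Hence $e_2:=|\Psi-1|$ satisfies $\|e_2\|_2\lesssim\theta^{1/2}=\tau^2$.

This proves the Claim in all cases, and with it the lemma. ∎

### 3.4 Completion of the proofs

*Proof of Theorem 1.1.* Both $t(H)$ and $\alpha_{V(H)}$ factorize over the components of $H$, and the factors of $\alpha_{V(H)}$ lie in $[0,1]$. We may therefore assume that $H$ is connected.

Every nonempty proper subset $U$ of $V(H)$ then contains a vertex with fewer than $\Delta$ neighbors in $U$. By Lemma 3.2 and induction,
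$$
\mathbb E\mu_U\ge\alpha_U-O(\tau)\qquad\text{for all }U\subsetneq V(H). \tag{3.6}
$$
If $H$ has a vertex of degree less than $\Delta$, one more application of Lemma 3.2 gives (3.6) for $U=V(H)$. Since $t(H)\ge\mathbb E\mu_{V(H)}$, we are done in that case.

Otherwise $H$ has more than $k$ vertices. Choose a connected set $B$ of size $k$, and put $T:=N(B)$ and $U:=V(H)\setminus B$. Then $(B,T)$ is a block, and $x_T$ is typical for it on $\mathcal G_U$. By (3.2) and (3.6),
$$
t(H)\ge\mathbb E[\mu_U\,g_{B,T}]\ge\alpha_B\,\mathbb E\mu_U-O(\tau)\ge\alpha_{V(H)}-O(\tau).\qquad∎
$$

*Proof of Corollary 1.2.* Let $h:=|V(H)|$. Assign each vertex of $\Gamma$ independently and uniformly to one of the sets $V_u$. Every homomorphism counted by $t(H)$ is then injective, and each labeled copy of $H$ is counted with probability $h^{-h}$. The expectation of $\prod_u|V_u|$ is $(n)_h\,h^{-h}$.

Averaging Theorem 1.1 over the assignment shows that the number of labeled copies is at least
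$$
p^{|E(H)|}\bigl((n)_h-Ch^h\theta^{1/4}n^h\bigr).
$$
By (1.1), $\theta\le c^2$. Also $\lambda\ge1$ because $\Gamma$ has an edge, so $n\ge1/c$. Taking $c$ small completes the proof. ∎

## 4 Proofs of the sharpness results

### 4.1 Failure of embedding at density $n^{-1/2}$

Label $\mathsf P$ as follows. It has a hexagon $h_1h_2\cdots h_6$, a vertex $y_i$ adjacent to $h_i$ and $h_{i+3}$ for $i=1,2,3$, and a vertex $z$ adjacent to $y_1,y_2,y_3$.

On $\mathbb F_q^3$, with $q$ even, consider the nondegenerate symmetric bilinear form
$$
\langle(s,t,r),(s',t',r')\rangle:=ss'+tr'+rt'.
$$
The next lemma is the classical theorem of Chasles that a triangle and its polar triangle are in perspective. The proof is the familiar one through the Jacobi identity; compare Arnold (2005).

**Lemma 4.1.** *Assign pairwise non-proportional nonzero vectors of $\mathbb F_q^3$ to the vertices of $\mathsf P$, and denote them by the same letters. If the ends of every edge other than $zy_3$ are orthogonal, then $\langle z,y_3\rangle=0$.*

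*Proof.* Define
$$
\begin{aligned}
r_1&:=\langle h_1,h_5\rangle h_3+\langle h_1,h_3\rangle h_5,\\
r_2&:=\langle h_5,h_3\rangle h_1+\langle h_5,h_1\rangle h_3,\\
r_3&:=\langle h_3,h_1\rangle h_5+\langle h_3,h_5\rangle h_1.
\end{aligned}
$$
In characteristic two, $r_1+r_2+r_3=0$.

Since $h_4$ is orthogonal to $h_3$ and $h_5$, we have $h_4^\perp=\operatorname{span}(h_3,h_5)$. The vector $r_1$ lies in this plane and is orthogonal to $h_1$. It is nonzero, since otherwise $h_1$ would be orthogonal to $h_3$ and $h_5$, and hence proportional to $h_4$.

Thus $r_1$ spans the line $h_1^\perp\cap h_4^\perp$, and $y_1$ is a nonzero multiple of $r_1$. In the same way, $y_2$ and $y_3$ are nonzero multiples of $r_2$ and $r_3$. As $z$ is orthogonal to $r_1$ and $r_2$, it is orthogonal to $r_3$. ∎

*Proof of Proposition 1.4.* Choose disjoint sets $J_u\subseteq\mathbb F_q$ of size $q/16$ for $u\in V(\mathsf P)$, and put $V_u:=J_u\times\mathbb F_q$. Define a symmetric function $c:\mathbb F_q^2\to\mathbb F_q$ by
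$$
c(s,s'):=
\begin{cases}
1,&\text{if one of }s,s'\text{ lies in }J_z\text{ and the other in }J_{y_3},\\
s^2+1,&\text{if }s=s',\\
0,&\text{otherwise.}
\end{cases}
$$
Join $(s,t)$ to $(s',t')$ in $\Gamma$ when
$$
t+t'=ss'+c(s,s').
$$
This graph is $q$-regular. The values of $c$ on the diagonal ensure that it has no loops.

*Eigenvalues.* Let $\chi$ be an additive character of $\mathbb F_q$, so that $\chi$ takes values $\pm1$. The adjacency operator preserves the space of functions $\varphi(s)\chi(t)$, and acts on $\varphi$ by the matrix $\bigl(\chi(ss'+c(s,s'))\bigr)_{s,s'}$. For trivial $\chi$, its eigenvalues are $q$ and $0$.

For nontrivial $\chi$, the matrix $(\chi(ss'))$ has norm $\sqrt q$. The change on $J_z\times J_{y_3}$ and its transpose has norm at most $2\sqrt q$. The change on the diagonal has norm at most $2$. Hence $\lambda\le3\sqrt q+2\le4\sqrt q$.

*No Petersen graph.* Suppose that a homomorphism sends each $u$ to a point $(s_u,t_u)\in V_u$. The vectors $(s_u,t_u,1)$ are pairwise non-proportional, since the $s_u$ are distinct. Their inner product is $0$ on every edge except $zy_3$, where it is $1$. This contradicts Lemma 4.1.

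*No four-cycle.* Let $G$ be the subgraph in the statement. For $uw\in E(\mathsf P)$, let $c_{uw}$ be the constant value of $c$ on $J_u\times J_w$. Suppose that distinct points $(s,t)\in V_u$ and $(s',t')\in V_{u'}$ have a common neighbor $(\sigma,\eta)\in V_w$ in $G$. Then
$$
t+t'=(s+s')\sigma+c_{uw}+c_{u'w}.
$$
If $u=u'$, the constants cancel, which forces $s\ne s'$ and determines $\sigma$. If $u\ne u'$, then $s\ne s'$, and $w$ is the unique common neighbor of $u$ and $u'$ in $\mathsf P$. So $\sigma$ is again determined.

In both cases $\sigma$ determines $\eta$. Hence two vertices of $G$ have at most one common neighbor. ∎

*Proof of Corollary 1.5.* Take $G$ as above, on all $n=q^2$ vertices. Let $R$ have weight $1$ between $V_u$ and $V_v$ for $uv\in E(\mathsf P)$, and weight $0$ elsewhere. Applying the expander mixing lemma in $\Gamma$ to each of these pairs gives
$$
\left|e_G(X,Y)-q^{-1}e_R(X,Y)\right|\lesssim q^{5/2}\qquad\text{for all }X,Y.
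$$
Dividing by $q^3$ shows that (1.2) holds with $\delta=O(q^{-1/2})$.

For the sets $(V_u)$, however, $\hom(\mathsf P,G)=0$, whereas $\hom(\mathsf P,R)=16^{-10}n^{10}$. Letting $q\to\infty$ shows that the definition fails for every $\varepsilon<16^{-10}$. ∎

### 4.2 Failure of asymptotic counting below $7/4$

*Proof of Proposition 1.6.* Fix $0<\gamma<1$ with $\gamma^{-14}>L$. For a large prime $q$, put $m:=\lfloor\gamma q^{6/7}\rfloor$, and choose $m$ directions of the form $(1,t,t^2)$ in $\mathbb F_q^3$. Join two distinct points when their difference is parallel to one of these directions. This Cayley graph has $n=q^3$ and $d=m(q-1)$.

The eigenvalue at a nonzero frequency is $qj-m$, where $j$ counts the chosen directions orthogonal to that frequency. No three directions are coplanar, so $j\le2$ and $\lambda\le2q$. Since $p=(1+o(1))m/q^2$,
$$
p^{7/4}n=(1+o(1))\gamma^{7/4}q.
$$
Thus $\lambda\le3\gamma^{-7/4}p^{7/4}n$ for large $q$.

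The $mq^2$ lines in the chosen directions are edge-disjoint cliques of order $q$. They contain $mq^2(q)_{10}$ labeled copies of $\mathsf P$, while $n^{10}p^{15}\le m^{15}$. The ratio is at least $(1+o(1))\gamma^{-14}$, which exceeds $L$ for large $q$. ∎
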